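\documentclass[aps,amsmath,amsfonts,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Optimal Optomechanical Entanglement between an Ion and an Optical Cavity Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest stationary entanglement between the motion of a trapped ion and a cavity mode that linearized dynamics allows. Let $\gamma$ and $\Gamma\le\gamma$ be the optical and mechanical damping rates and $n_b$ the thermal phonon number, with $\Gamma(2n_b+1)\le\gamma$. Over all stable quadratic Hamiltonians, the logarithmic negativity has the supremum $\ln\{2\kappa/[\gamma+\Gamma(2n_b+1)]\}$, where $\kappa$ is the sum of all damping rates, including those of any auxiliary modes. For two modes this proves the $\ln 2$ limit, which had been established in special cases, and gives its exact thermal correction. A two-tone pump approaches the two-mode optimum however small $\Gamma/\gamma$ is. We also solve the problem for arbitrary time-dependent driving. No protocol of bounded energy can hold the entanglement at a level above the stationary optimum, but the time average can exceed it. For two modes at zero temperature the optimal time average is $2/e$.
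\end{abstract}

\maketitle

\section{Introduction}

A trapped ion inside an optical cavity joins a long-lived oscillator to a light field, and is therefore a natural node for a continuous variable (CV) quantum network. Bhattacherjee \cite{bhatta} showed that a far-detuned ion couples to the field like the movable mirror of Ref.~\cite{vitali}. For a chosen set of parameters, he found that the steady state is entangled in the region of normal mode splitting (NMS). This raises the question of how much entanglement the system can sustain against its losses, and how it should be driven.

In the present work we answer this question within the linearized theory. We keep the baths fixed and optimize over every quadratic Hamiltonian, with any number of damped auxiliary modes. The optimal stationary entanglement is given by Eq.~(\ref{main}), and the optimal time average under arbitrary modulation by Eq.~(\ref{avg}). In each case we prove an upper bound and construct Hamiltonians that approach it. The upper bounds use no rotating wave approximation (RWA) for the couplings and no weak-coupling expansion.

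Earlier limits in optomechanics refer to particular drives. Genes \emph{et al.} \cite{genes} obtained $E_N\le\ln2$ for the logarithmic negativity under a blue-detuned pump in the RWA, where instability is a severe restriction if $\Gamma\ll\gamma$. For a red-detuned pump and a cold high-$Q$ oscillator, Ghobadi \emph{et al.} \cite{ghobadi} found the maximum $\ln(5/3)\approx0.51$. Mari and Eisert \cite{mari} showed numerically that a second tone improves on an unmodulated pump, and two-tone driving was recently proposed for entangling an ion with a nanoparticle \cite{faulend}. Larger values are possible if an auxiliary mode cools Bogoliubov modes of the target pair \cite{wang,woolley,liao}, and Massel \cite{massel} has derived commutator sum rules that constrain schemes of this type. Unstable dynamics can also outperform the steady state \cite{li}. Bounds for measurement-based feedback with a given Hamiltonian were found in Ref.~\cite{serafini}.

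The closest work is that of Linowski, Gneiting and Rudnicki \cite{linowski}, which builds on the Hamiltonian-independent stabilizability conditions of Ref.~\cite{rudnicki}. They studied two locally damped modes at zero temperature, with the correlation matrix taken in standard form. They obtained the limit $\ln2$ for two families of states and for equal damping rates, and gave evidence that it holds in general. Equation~(\ref{main}) proves the general statement and extends it to thermal noise and to any number of modes.

\section{The Model}

After the excited state of the ion is eliminated and the dynamics is linearized, the fluctuations $a$ of the field and $b$ of the ion motion are governed by \cite{bhatta}
\begin{equation}
H=\hbar\tilde\Delta a^\dagger a+\hbar\omega_m b^\dagger b+\hbar g_2(a+a^\dagger)(b+b^\dagger).
\label{H0}
\end{equation}
Further pump tones, trap modulation or a parametric amplifier change the quadratic form in Eq.~(\ref{H0}). Further cavity modes or laser-cooled vibrations enlarge it. We therefore consider $N\ge2$ modes $a_1=a$, $a_2=b$, $a_3,\dots,a_N$ obeying
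\begin{equation}
\dot a_j=\frac{i}{\hbar}[H,a_j]-\gamma_ja_j+\sqrt{2\gamma_j}\,a_j^{in},\qquad H=\frac{\hbar}{2}R^Th(t)R .
\end{equation}
Here $R=(X_1,P_1,\dots,X_N,P_N)^T$, $a_j=(X_j+iP_j)/\sqrt2$, and $h(t)$ is any piecewise continuous real symmetric matrix. All $\gamma_j$ are positive, and the inputs are independent white thermal noises with occupations $n_j$. Following Ref.~\cite{bhatta}, we take $\gamma_1=\gamma$, $\gamma_2=\Gamma\le\gamma$, $n_1=0$ and $n_2=n_b$. The auxiliary baths are arbitrary.

The state is Gaussian with zero mean. We normalize its correlation matrix (CM) as $\sigma_{kl}=\langle R_kR_l+R_lR_k\rangle$, so that the vacuum has $\sigma=I$. Then
\begin{equation}
\dot\sigma=M\sigma+\sigma M^T+2D,\qquad M=Jh-K,\qquad \sigma\pm iJ\ge0,
\label{lyap}
\end{equation}
where $J=\oplus_jJ_2$, $J_2=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, $K=\oplus_j\gamma_jI_2$, $D=\oplus_jD_jI_2$ and $D_j=\gamma_j(2n_j+1)$. We call $H$ stable if $h$ is constant, possibly in a rotating frame for each mode, and all eigenvalues of $M$ have negative real parts.

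Let $\sigma_{ab}$ be the $4\times4$ block of the field and the ion, and let $\tilde J=J_2\oplus(-J_2)$. The eigenvalues of $i\tilde J\sigma_{ab}$ are $\pm\mu$ and $\pm\mu'$, where $0<\mu\le\mu'$ are the symplectic eigenvalues of the partially transposed CM. The logarithmic negativity is \cite{vidal}
\begin{equation}
E_N=\max[0,\ln m],\qquad m=1/\mu .
\end{equation}
We will use the abbreviations
\begin{equation}
\kappa=\sum_{j=1}^N\gamma_j,\quad \gamma_\pm=\gamma\pm\Gamma,\quad d_\pm=\gamma\pm\Gamma(2n_b+1),\quad d_{aux}=\sum_{j\ge3}D_j,\quad C=\frac{2\kappa}{d_+}.
\end{equation}
Our main interest is the regime $d_-\ge0$, in which the ion decoheres no faster than the cavity decays. There $C>1$ and $0\le d_-\le\gamma_-$, so we can write $d_-=\vartheta\gamma_-$ with $0\le\vartheta\le1$. If $\gamma_-=0$ we set $\vartheta=0$.

\section{Fluctuations: Sum Rules}

Here we show that the fluctuations obey a family of sum rules that do not contain the Hamiltonian, and we relate them to the entanglement. For $0\le s<1$, the Hermitian matrices
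\begin{equation}
Z_s=\sigma+isJ,\qquad B_s=D+isKJ
\end{equation}
are positive definite, because $\sigma+iJ\ge0$, $\sigma>0$ and $D_j\ge\gamma_j>0$. Since $MJ+JM^T=-2KJ$, Eq.~(\ref{lyap}) gives $\dot Z_s=MZ_s+Z_sM^T+2B_s$. With $\tr M=-2\kappa$ we obtain
\begin{equation}
\frac{d}{dt}\ln\det Z_s=2(T_s-2\kappa),\qquad T_s=\tr(Z_s^{-1}B_s)>0 .
\label{sum}
\end{equation}
Every steady state therefore satisfies $T_s=2\kappa$ for all $s$. The idea of removing the Hamiltonian by following symplectic invariants is that of Ref.~\cite{rudnicki}, and $s=0$ gives the usual balance equation for the purity. The new step is to adapt $s$ to the amount of entanglement, by means of the following inequality.

For every CM there is a number $v\in[-1,1]$, independent of $s$, such that
\begin{equation}
T_s>G_s(m,v)\equiv\frac{md_++vd_--s^2v(m\gamma_-+v\gamma_+)}{1-s^2v^2}.
\label{key}
\end{equation}

To prove this, take a nonzero $w=(w_a,w_b)\in\mathbb C^2\oplus\mathbb C^2$ with $\sigma_{ab}w=\mu\,i\tilde Jw$, and extend it by zeros on the auxiliary modes. As $w^\dagger\sigma w>0$, we can normalize it so that $w^\dagger i\tilde Jw=1$ and $w^\dagger\sigma w=\mu$. With $\tau=w^\dagger iJw$ we then have
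\begin{equation}
w_a^\dagger iJ_2w_a=\frac{1+\tau}{2}\le|w_a|^2,\qquad -w_b^\dagger iJ_2w_b=\frac{1-\tau}{2}\le|w_b|^2 .
\label{parts}
\end{equation}
The uncertainty relation $\sigma\pm iJ\ge0$ implies $|\tau|\le\mu$, and we define $v=\tau/\mu$.

Because $J$ and $\tilde J$ are antisymmetric, $w^TJw=0$ and $w^T\sigma w=i\mu\,w^T\tilde Jw=0$. Denoting the complex conjugate by $\bar w$, we see that $Z_s^{1/2}w$ and $Z_s^{1/2}\bar w$ are orthogonal, with squared norms $\mu+s\tau$ and $\mu-s\tau$. The projector onto their span is at most $I$, so
\begin{equation}
Z_s^{-1}\ge\frac{ww^\dagger}{\mu+s\tau}+\frac{\bar w\bar w^\dagger}{\mu-s\tau}.
\label{bessel}
\end{equation}
The two sides differ, since $2N>2$. From Eq.~(\ref{parts}),
\begin{equation}
w^\dagger B_sw\ge\tfrac12(A+sQ),\qquad \bar w^\dagger B_s\bar w\ge\tfrac12(A-sQ),
\end{equation}
where $A=d_++\tau d_-$ and $Q=\gamma_-+\tau\gamma_+$. Taking the trace of Eq.~(\ref{bessel}) against $B_s>0$ gives
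\begin{equation}
T_s>\frac{A+sQ}{2(\mu+s\tau)}+\frac{A-sQ}{2(\mu-s\tau)}=\frac{\mu A-s^2\tau Q}{\mu^2-s^2\tau^2}.
\end{equation}
This is Eq.~(\ref{key}) after the substitutions $\tau=v\mu$ and $\mu=1/m$. We note for later use that $G_s$ increases with $m$, because $d_+>\gamma_-$.

\section{Normal Mode Splitting}
\label{sec:nms}

Our optimal drives work in the limit where the normal modes are split by much more than their widths. We compute the CM in this limit by the standard method of averaging \cite{sanders}.

Let $S(\theta)$ be a smooth bounded family of symplectic matrices. Choose the Hamiltonian that generates $S(\lambda t)$, namely $Jh=\lambda S'S^{-1}$, and write $\sigma=S\Sigma S^T$. Then
\begin{equation}
\dot\Sigma=-K_S\Sigma-\Sigma K_S^T+2D_S,\qquad K_S=S^{-1}KS,\qquad D_S=S^{-1}D(S^{-1})^T .
\label{frame}
\end{equation}
Suppose that $K_S$ and $D_S$ are periodic in $\theta$ or are finite trigonometric sums, with means $\bar K$ and $\bar D$, and that $\bar K+\bar K^T>0$. We claim that for large $\lambda$ the dynamics is exponentially stable, and that at late times
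\begin{equation}
\Sigma=\bar\Sigma+O(1/\lambda),\qquad\text{where}\quad \bar K\bar\Sigma+\bar\Sigma\bar K^T=2\bar D .
\label{aver}
\end{equation}

To see this, write Eq.~(\ref{frame}) as $\dot\Sigma=\mathcal L(\lambda t)\Sigma+2D_S(\lambda t)$. The integrals $\Lambda(\theta)=\int_0^\theta(\mathcal L-\bar{\mathcal L})$ and $\chi(\theta)=2\int_0^\theta(D_S-\bar D)$ are bounded. For large $\lambda$ the matrix $Y=\Sigma-\bar\Sigma-(\Lambda\Sigma+\chi)/\lambda$ therefore obeys
\begin{equation}
\dot Y=\bar{\mathcal L}Y+O\big((1+\|Y\|)/\lambda\big).
\end{equation}
The form $\tr(Y\bar{\mathcal L}Y)=-\tr[Y(\bar K+\bar K^T)Y]$ is negative definite, so $\|Y\|$ decays exponentially to $O(1/\lambda)$. The same estimate without the source term proves stability.

Now consider a constant Hamiltonian $H=\hbar\lambda\sum_k\omega_kf_k^\dagger f_k$, with distinct $\omega_k>0$ and canonical normal modes $f_k=\sum_j(x_{kj}a_j+y_{kj}a_j^\dagger)$. Here $S(\theta)=S_0\,[\oplus_k\exp(\omega_k\theta J_2)]$, where $S_0^{-1}R$ lists the quadratures of the $f_k$. The off-diagonal blocks of $K_S$ and $D_S$ oscillate at $\omega_k\pm\omega_l\ne0$ and average to zero. The diagonal blocks of $K_S$ are multiples of $I_2$, because $K_SJ=S^{-1}KJ(S^{-1})^T$ is antisymmetric. Each diagonal block of $D_S$ averages to half its trace times $I_2$. Hence $\bar K=\oplus_k\kappa_kI_2$, $\bar D=\oplus_k\delta_kI_2$ and $\bar\Sigma=\oplus_k\nu_kI_2$, with
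\begin{equation}
\kappa_k=\sum_j\gamma_j(|x_{kj}|^2-|y_{kj}|^2),\qquad \delta_k=\sum_jD_j(|x_{kj}|^2+|y_{kj}|^2),\qquad \nu_k=\frac{\delta_k}{\kappa_k}.
\label{nu}
\end{equation}
If all $\kappa_k$ are positive, $H$ is stable for large $\lambda$. Its steady state then tends to a product of thermal states of the modes $f_k$, with CMs $\nu_kI_2$.

\section{Optimal Continuous Variable Entanglement}
\label{sec:opt}

We now show that, for $\Gamma(2n_b+1)\le\gamma$, the steady states satisfy
\begin{equation}
\boxed{\;\sup_{H\ \mathrm{stable}}E_N=\ln C=\ln\frac{2\sum_j\gamma_j}{\gamma+\Gamma(2n_b+1)}\;}
\label{main}
\end{equation}
and that no Hamiltonian attains the supremum.

For the upper bound we may assume $m>1$. We choose $s^2=\vartheta/m<1$, which cancels the terms linear in $v$ in Eq.~(\ref{key}). Since $md_+\ge\gamma_+$,
\begin{equation}
G_s(m,v)=\frac{md_+-s^2v^2\gamma_+}{1-s^2v^2}\ge md_+\qquad(s^2=\vartheta/m).
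\label{tuned}
\end{equation}
The sum rule now gives $2\kappa=T_s>md_+$, that is, $m<C$.

To approach this bound we use the Bogoliubov modes familiar from reservoir engineering \cite{wang,woolley},
\begin{equation}
\beta_1=a\cosh r-b^\dagger\sinh r,\qquad \beta_2=b\cosh r-a^\dagger\sinh r,\qquad \beta_j=a_j\quad(j\ge3).
\end{equation}
For $\Gamma<\gamma$ and large $r$, the mode $\beta_2$ would be antidamped if it were a normal mode. We avoid this by sharing the damping equally, taking as normal modes
\begin{equation}
f_k=\frac{1}{\sqrt N}\sum_{j=1}^Ne^{2\pi ijk/N}\beta_j,\qquad \omega_k=k,\qquad k=1,\dots,N.
\label{dft}
\end{equation}
Equation~(\ref{nu}) gives, for every $k$,
\begin{equation}
\kappa_k=\frac{\kappa}{N}>0,\qquad \nu_k=\nu=\frac{d_+\cosh2r+d_{aux}}{\kappa}.
\end{equation}
The transformation (\ref{dft}) is passive, so in the limit $\lambda\to\infty$ the modes $\beta_j$ also have the CM $\nu I$. Thus $\sigma_{ab}$ tends to $\nu$ times the CM of a two-mode squeezed vacuum, and
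\begin{equation}
\mu\to\nu e^{-2r}=\frac{1+e^{-4r}}{C}+\frac{d_{aux}}{\kappa}e^{-2r}.
\end{equation}
This tends to $1/C$ as $r\to\infty$, which completes the proof of Eq.~(\ref{main}).

Without auxiliary modes, Eq.~(\ref{main}) reads
\begin{equation}
\sup E_N=\ln2-\ln\Big(1+\frac{2\Gamma n_b}{\gamma+\Gamma}\Big).
\label{two}
\end{equation}
At $n_b=0$ this is the limit proposed in Ref.~\cite{linowski}, for all CMs and all ratios $\Gamma/\gamma$. Auxiliary modes raise the optimum only through their total damping rate, whatever their temperatures. Squeezing the input noise of individual modes does not raise it. A local symplectic transformation removes that squeezing, and it changes neither $K$, nor $E_N$, nor the class of Hamiltonians.

The result also covers a chain of ions \cite{cormick} with $L$ vibrational modes that share the same $\Gamma$ and $n_b$. The proof of Eq.~(\ref{key}) is unchanged for $w_b\in\mathbb C^{2L}$. The matrix $\sigma+i\tilde J=(\sigma-iJ)+(2iJ_2\oplus0)$ has at most one negative eigenvalue, so only one symplectic eigenvalue contributes to $E_N$. The optimum between the cavity and the whole chain is therefore Eq.~(\ref{main}) with $\kappa=\gamma+L\Gamma$.

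\section{Two-Tone Pumping}

Here we show that the optimum (\ref{two}) can be approached with the ion-cavity coupling alone. We use the two-tone arrangement of Ref.~\cite{mari}, with pumps at $\omega_c-\omega_m$ and $\omega_c+\omega_m-2\Delta$, where $\omega_c$ is the shifted cavity frequency. In frames rotating at $\omega_c-\Delta$ and $\omega_m-\Delta$, and in the usual RWA for $\omega_m\gg\Delta$, the linearized Hamiltonian is
\begin{equation}
H=\hbar\Delta(a^\dagger a+b^\dagger b)+\hbar g_-(a^\dagger b+ab^\dagger)-\hbar g_+(ab+a^\dagger b^\dagger).
\label{H2}
\end{equation}
The couplings $g_-$ and $g_+$ are proportional to the red and blue intracavity amplitudes. Reference~\cite{mari} tunes the blue tone to a parametric resonance, $\Delta\approx g_-$. We work instead with $g_\pm>0$ and $g_++g_-<\Delta$.

In terms of $c_\pm=(a\pm b)/\sqrt2$, the normal modes are $f_\pm=c_\pm\cosh r_\pm\mp c_\pm^\dagger\sinh r_\pm$, with $\tanh2r_\pm=g_+/(\Delta\pm g_-)$. Their frequencies $[(\Delta\pm g_-)^2-g_+^2]^{1/2}$ are positive and distinct. Equation~(\ref{nu}) gives $\kappa_\pm=\gamma_+/2$ and $\nu_\pm=(d_+/\gamma_+)\cosh2r_\pm$. The squeezed quadratures are $P$ of $c_+$ and $X$ of $c_-$. Partial transposition exchanges the momenta of $c_+$ and $c_-$, so $\mu^2\to\nu_+\nu_-e^{-2(r_++r_-)}$. Thus, for $\Delta/\gamma\to\infty$ at fixed $g_\pm/\Delta$,
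\begin{equation}
\ln m\to\frac12\ln\frac{(\Delta+g_+)^2-g_-^2}{\Delta^2-g_-^2}-\ln\Big(1+\frac{2\Gamma n_b}{\gamma+\Gamma}\Big).
\label{twotone}
\end{equation}
If we then let $g_-/\Delta\to0$ and $g_+/\Delta\to1$, we reach Eq.~(\ref{two}) for every $\Gamma/\gamma$. The strong blue tone creates the correlations. The weaker red tone splits the normal modes, so that both are damped by the cavity.

For $n_b=0$, $g_+=0.8\Delta$ and $g_-=0.1\Delta$, Eq.~(\ref{twotone}) already gives $0.59$, above the single-pump maximum $\ln(5/3)$ of Ref.~\cite{ghobadi}. Up to phases, the single pump (\ref{H0}) at $\tilde\Delta=\omega_m$ is the case $g_+=g_-$ and $\Delta=\omega_m$ of Eq.~(\ref{H2}). The first term of Eq.~(\ref{twotone}) is then below $\frac12\ln(8/3)$. For the bath parameters of Ref.~\cite{bhatta}, $\Gamma=0.01\gamma$ and $n_b=10$, that pump gives at most $0.310$ in the strongly split limit, whereas the optimum is $0.512$.

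\section{Strong Heating}

The same method applies beyond $\Gamma(2n_b+1)=\gamma$, where the optimal drive changes. Define
\begin{equation}
\tau_0=\frac{\gamma_-}{2\kappa-\gamma_+}<1,\qquad C'=\frac{2\kappa}{d_++\tau_0d_-}.
\end{equation}
We show that
\begin{equation}
\sup_{H\ \mathrm{stable}}E_N=\max[0,\ln C']\qquad\text{if}\quad 0<-d_-<C'\gamma_- .
\label{hot}
\end{equation}

Equation~(\ref{key}) can be rearranged as
\begin{equation}
(1-s^2v^2)[G_s(m,v)-2\kappa]=md_+-2\kappa+v(d_--s^2m\gamma_-)+s^2v^2(2\kappa-\gamma_+),
\label{quad}
\end{equation}
and this must be negative in a steady state. For $s^2=|d_-|/(C'\gamma_-)<1$ and $m=C'$, the right side equals $|d_-|(v-C'\tau_0)^2/(C'\tau_0)\ge0$. Since $G_s$ increases with $m$, we conclude that $m<C'$.

For the converse, take $f_1=\beta_1$ and let $f_2,\dots,f_N$ be the discrete Fourier transform of $\beta_2,\dots,\beta_N$. Equation~(\ref{nu}) gives
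\begin{equation}
\kappa_1=\tfrac12(\gamma_++\gamma_-\cosh2r),\qquad \delta_1=\tfrac12(d_+\cosh2r+d_-),\qquad \kappa_{k}=\frac{\kappa-\kappa_1}{N-1}\quad(k\ge2),
\end{equation}
and $\nu_2=\dots=\nu_N$. All the rates are positive for $\cosh2r<1/\tau_0$. The limiting $\sigma_{ab}$ is a two-mode squeezed thermal state, with $\mu\mu'=\nu_1\nu_2$ and $\mu+\mu'=(\nu_1+\nu_2)\cosh2r$. As $\cosh2r\to1/\tau_0$ we have $\kappa_1\to\kappa$ and $\nu_2\to\infty$, so that $\mu\to\tau_0\nu_1=1/C'$. This proves Eq.~(\ref{hot}).

For $N=2$ we have $C'=(\gamma+\Gamma)^2/[\gamma^2+\Gamma^2(2n_b+1)]$, and Eqs.~(\ref{main}) and (\ref{hot}) together cover all $n_b\le\gamma/\Gamma-1$. For $n_b\ge\gamma/\Gamma+1$ no two-mode steady state is entangled. Indeed, as $s\to1$ the right side of Eq.~(\ref{quad}) tends to
\begin{equation}
(m-1)(d_+-v\gamma_-)+(1-v)[2\Gamma n_b-\gamma_+(1+v)],
\end{equation}
which is then positive for $m>1$. We have not found the exact optimum throughout the window $|n_b-\gamma/\Gamma|<1$, nor for $N>2$ beyond the range of Eq.~(\ref{hot}). For all parameters, however, the construction of Sec.~\ref{sec:opt} and the choice $s=0$ give $C\le\sup m\le C+|d_-|/d_+$.

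\section{Modulated Pumping}

We return to $d_-\ge0$ and allow an arbitrary $h(t)$. We call a protocol sustainable if $\ln\det\sigma(t)=o(t)$, which includes every protocol of bounded energy. In terms of the symplectic eigenvalues $\nu_k$ of $\sigma$, we have $\det Z_s=\prod_k(\nu_k^2-s^2)\le\det\sigma$. Equation~(\ref{sum}) therefore shows that a sustainable protocol obeys
\begin{equation}
\limsup_{t\to\infty}\frac1t\int_0^tT_s\,dt'\le2\kappa\qquad(0\le s<1).
\label{sumavg}
\end{equation}

Suppose first that $m(t)\ge m_1>C$ at all late times. With $s^2=\vartheta/m_1$, Eqs.~(\ref{key}) and (\ref{tuned}) give $T_s>G_s(m_1,v)\ge m_1d_+>2\kappa$. By Eq.~(\ref{sum}), the purity $(\det\sigma)^{-1/2}$ then decays at least as fast as $\exp[-d_+(m_1-C)t]$. Exponential heating, which is present in unstable schemes such as that of Ref.~\cite{li}, is thus necessary to stay above the stationary optimum. Every sustainable protocol has
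\begin{equation}
\liminf_{t\to\infty}E_N(t)\le\ln C .
\end{equation}

The time average $\bar E_N=\limsup_{t\to\infty}t^{-1}\int_0^tE_N\,dt'$ can be larger. We show that
\begin{equation}
\boxed{\;\sup_{\mathrm{sustainable}}\bar E_N=\begin{cases}C/e,&C\le e,\\ \ln C,&C\ge e.\end{cases}\;}
\label{avg}
\end{equation}

For the upper bound we combine two sum rules. Set
\begin{equation}
m_0=\max(C,e),\qquad \ell(m)=m_0\Big(1+\ln\frac{m}{m_0}\Big),\qquad s^2=\frac34,\qquad \epsilon=\frac{\vartheta}{s^2m_0}\in[0,1].
\end{equation}
We claim that every CM satisfies
\begin{equation}
(1-\epsilon)T_0+\epsilon T_s\ge d_+\,\ell(e^{E_N}).
\label{mix}
\end{equation}
The right side is affine in $E_N$. Averaging over time and using Eq.~(\ref{sumavg}) then gives $\bar E_N\le\ln m_0-1+C/m_0$, which is the value in Eq.~(\ref{avg}).

If $m<1$, Eq.~(\ref{mix}) holds because $\ell(1)\le0$. For $m\ge1$, direct expansion gives
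\begin{equation}
G_s-G_0=\frac{s^2}{1-s^2v^2}\Big[\gamma_-(m+v)v(v-1)+2\Gamma v^2(m-1)+2\Gamma n_bv^2(m-v)\Big].
\end{equation}
The last two terms are nonnegative. Dropping them and using $\vartheta\gamma_-=d_-$, we find
\begin{equation}
(1-\epsilon)G_0+\epsilon G_s\ge(d_+-d_-)m+d_-(m+v)\rho,\qquad \rho=1-\frac{vq}{m_0},\qquad q=\frac{1-v}{1-s^2v^2}.
\end{equation}
Since $m\ge\ell(m)$, it remains to prove that $\phi(m)=(m+v)\rho-\ell(m)$ is nonnegative for $m\ge1$. We have $\rho>0$, and the minimum of $\phi$ over all $m>0$ is $\phi_*=v\rho+m_0\ln\rho$. There are three cases.

(i) Let $v\ge0$. The inequality $\ln\rho\ge1-1/\rho$ gives $\phi_*\ge v(\rho^2-q)/\rho$. This is nonnegative, because $\rho^2\ge1-2vq/m_0\ge1-vq\ge q$. The last step uses $q(1+v)\le1$.

(ii) Let $v<0$ and $\rho\ge m_0$. Then $\phi$ is nondecreasing for $m\ge1$, and $\phi(1)=(1+v)\rho-\ell(1)\ge0$.

(iii) Let $v=-u<0$ and $1<\rho<m_0$. The inequality $\ln\rho\ge2(\rho-1)/(\rho+1)$ gives $\phi_*\ge u[2q-\rho(\rho+1)]/(\rho+1)$. This is nonnegative, because
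\begin{equation}
\rho(\rho+1)-2=\frac{uq(\rho+2)}{m_0}\le\Big(1+\frac2e\Big)uq\le\frac74uq\le2uq\,\frac{1+s^2u}{1+u}=2q-2 .
\end{equation}
This proves Eq.~(\ref{mix}), and with it the upper bound.

For $C\ge e$, the stationary drives of Sec.~\ref{sec:opt} approach this bound. For $C<e$ we make the squeezing parameter in Eq.~(\ref{dft}) depend on time, taking $S(\theta)=S_0(r(\theta))\,[\oplus_k\exp(k\theta J_2)]$. Let $r(\theta)$ be periodic and constant on consecutive intervals of length $2\pi$. It equals $r$ on a rational fraction $p$ of these intervals and zero on the others. Averaging over each interval as in Sec.~\ref{sec:nms} gives $\bar K=(\kappa/N)I$ and $\bar\Sigma=\nu I$, where
\begin{equation}
\nu=\frac{d_+(p\cosh2r+1-p)+d_{aux}}{\kappa}.
\end{equation}
Smoothing the jumps over sufficiently short intervals changes $\bar K$, $\bar D$ and $\bar\Sigma$ arbitrarily little. Equation~(\ref{aver}) then applies, and the energy is bounded. For large $\lambda$, $m$ is arbitrarily close to $e^{2r}/\nu$ during a fraction of the time arbitrarily close to $p$. As $r\to\infty$ we have $e^{2r}/\nu\to C/p$, so that $\sup\bar E_N\ge p\ln(C/p)$. Letting $p\to C/e$ completes the proof of Eq.~(\ref{avg}).

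For the ion and the cavity alone at zero temperature, modulation thus raises the optimal mean entanglement from $\ln2\approx0.693$ to $2/e\approx0.736$. Once auxiliary damping makes $C\ge e$, it brings no gain.

\section{Conclusions}

We have found the optimal entanglement between an ion and a cavity field over all quadratic Hamiltonians, both in the steady state and on time average. When the ion decoheres no faster than the cavity decays, both optima depend only on the ratio $C$ of twice the total damping to the noise entering the two modes. A two-tone pump in the NMS regime approaches the stationary optimum of the bare system, and a substantial further gain requires more damping in auxiliary modes.

These results concern the intracavity field, with linearized dynamics, Markovian baths and no measurement feedback. Our constructions approach the suprema through large couplings and large fluctuations, so an experiment must also respect the range of validity of the linearization. The upper bounds hold for all parameters of the linear model in the stated regimes, and they apply equally to other bosonic interfaces with the same form of damping.

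\begin{thebibliography}{99}
\bibitem{bhatta} A. B. Bhattacherjee, \emph{Optomechanical Entanglement between an Ion and an Optical Cavity Field}, arXiv:1505.06507 (2015).
\bibitem{vitali} D. Vitali \emph{et al.}, Phys. Rev. Lett. \textbf{98}, 030405 (2007).
\bibitem{genes} C. Genes, A. Mari, P. Tombesi and D. Vitali, Phys. Rev. A \textbf{78}, 032316 (2008), arXiv:0806.2045.
\bibitem{ghobadi} R. Ghobadi, A. R. Bahrampour and C. Simon, Phys. Rev. A \textbf{84}, 033846 (2011), arXiv:1104.4145.
\bibitem{mari} A. Mari and J. Eisert, New J. Phys. \textbf{14}, 075014 (2012), arXiv:1111.2415; see also Phys. Rev. Lett. \textbf{103}, 213603 (2009).
\bibitem{faulend} B. Faulend, D. S. Bykov, T. E. Northup and C. Gonzalez-Ballestero, arXiv:2611.27634 (2026).
\bibitem{wang} Y.-D. Wang and A. A. Clerk, Phys. Rev. Lett. \textbf{110}, 253601 (2013).
\bibitem{woolley} M. J. Woolley and A. A. Clerk, Phys. Rev. A \textbf{89}, 063805 (2014).
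\bibitem{liao} C.-G. Liao, R.-X. Chen, H. Xie and X.-M. Lin, arXiv:1803.01986 (2018).
\bibitem{massel} F. Massel, \emph{Quantum limits on squeezing}, arXiv:2604.22500 (2026).
\bibitem{li} F. Li, S.-f. Qi, Z. D. Wang and Y.-K. Bai, arXiv:2602.10581 (2026).
\bibitem{serafini} A. Serafini and S. Mancini, Phys. Rev. Lett. \textbf{104}, 220501 (2010).
\bibitem{linowski} T. Linowski, C. Gneiting and {\L}. Rudnicki, \emph{Stabilizing entanglement in two-mode Gaussian states}, arXiv:2007.04004 (2020).
\bibitem{rudnicki} {\L}. Rudnicki and C. Gneiting, \emph{Stabilizable Gaussian states}, arXiv:1804.01315 (2018).
\bibitem{vidal} G. Vidal and R. F. Werner, Phys. Rev. A \textbf{65}, 032314 (2002).
\bibitem{sanders} J. A. Sanders, F. Verhulst and J. Murdock, \emph{Averaging Methods in Nonlinear Dynamical Systems}, 2nd ed. (Springer, New York, 2007).
\bibitem{cormick} C. Cormick and G. Morigi, Phys. Rev. Lett. \textbf{109}, 053003 (2012).
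\end{thebibliography}

\end{document}
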